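\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{{\tilde\varphi}}
\newcommand{\La}{\Lambda}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}

\title{A short proof of the stationarity theorem\\ for supCOGARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
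\maketitle

\begin{abstract}
We give a short proof of the necessary and sufficient condition of Behme, Chong and Kl\"uppelberg for strict stationarity of the supCOGARCH process driven by a L\'evy basis. A time shift, a stopping argument and the ergodic theorem replace the finite-dimensional approximations and the space-time integration theory of the original proof. One of the two descriptions of the stationary law in the original statement is false, as we show by an example; we prove all its other assertions under the original hypotheses. We also give short derivations of the autocovariance function, the Pareto-like tails and the second-order structure of the price process.
\end{abstract}

\section{Introduction}\label{s1}

The COGARCH model of Kl\"uppelberg, Lindner and Maller \cite{KLM04} carries the feedback mechanism of GARCH over to continuous time. A single L\'evy process $L$ drives the volatility $V^\vp$ and the price $G$ through
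\begin{equation}\label{sde}
\dd V^\vp_t=(\beta-\eta V^\vp_t)\,\dd t+\vp V^\vp_{t-}\,\dd S_t,\qquad \dd G_t=\sqrt{V^\vp_{t-}}\,\dd L_t,
\end{equation}
where $S$ sums the squared jumps of $L$. Every volatility jump is thus $\vp$ times the squared price jump. To remove this constraint, Behme, Chong and Kl\"uppelberg \cite{BCK} introduced three superpositions over $\vp$. The first two are weighted averages of COGARCH processes, which inherit stationarity from their components. The third, the supCOGARCH~3, draws a new value of $\vp$ at every jump.

Our subject is the stationarity theorem for this third model, \cite[Thm.~3.17]{BCK} (numbers refer to the arXiv version). The proof in \cite{BCK} establishes stationarity of the input by an induction over finite-dimensional distributions and a Riemann sum approximation. It then appeals to the integrability theory of Chong and Kl\"uppelberg \cite{CK}, who also discuss the model in their Section~5.2. We are not aware of another proof.

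We treat the process as a sum of nonnegative terms over the points of a Poisson process. As in Brandt \cite{Brandt}, the candidate for a stationary solution is a discounted sum over the past. The criterion of \cite{BCK} concerns the compensator of a discounted sum over the future. Two classical arguments connect them. The first is the subexponential growth argument behind the dichotomy of Tanny \cite{Tanny} and O'Brien \cite{OBrien}; see also \cite[Sect.~4.1]{Arnold}. The second is the stopping proof of L\'evy's conditional Borel--Cantelli lemma. Each takes a few lines, and we give both in full.

One clause of the theorem cannot be retained. In \cite{BCK} the stationary law is described both by the sum over the past and by the sum over the future. These sums converge together, but their laws can differ (Example~\ref{ex}), and only the first description is correct.

We also reprove the three results that \cite{BCK} build on this theorem. The autocovariance function and the theorem on prices follow from one orthogonal decomposition. For the tails we split off the recent past and use the argument of Breiman \cite{Breiman}, as Damek, Matsui and \'Swi\c{a}tkowski \cite{DMS} do for triangular recursions.

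Section~\ref{s2} fixes the notation. The results on the volatility and on the price are stated in Sections~\ref{s3} and~\ref{s4}, and Section~\ref{s5} compares our arguments with the original ones. The proofs are collected in Section~\ref{s6}; that of the main theorem is Section~\ref{s62}.

\section{Notation and Preliminaries}\label{s2}

Fix $\beta,\eta>0$ and write $\RR_+=(0,\infty)$. Let $L$ be a two-sided L\'evy process with Gaussian variance $\sigma_L^2$ and L\'evy measure $\nu_L$. Let $S$ be the driftless subordinator with jumps $\Delta S=(\Delta L)^2$ and L\'evy measure $\nu_S$, and put
\[
\Phi_L:=\Big\{\vp\ge0\colon \int_{\RR_+}\log(1+\vp y)\,\nu_S(\dd y)<\eta\Big\}.
\]
As in \cite{BCK}, we leave aside the cases $\nu_S=0$ and $\Phi_L=\{0\}$, in which the volatility never jumps. Then $\Phi_L=[0,\vp_{\max})$ with $0<\vp_{\max}<\infty$, and the integral equals $\eta$ at $\vp_{\max}$.

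\subsection{Stationary COGARCH processes}\label{s21}

Define the L\'evy process $X^\vp$ by $X_0^\vp=0$ and $X^\vp_t-X^\vp_s=\eta(t-s)-\sum_{s<u\le t}\log(1+\vp\Delta S_u)$. For $\vp\in\Phi_L$ it has positive mean. By the strong law of large numbers, the {\sl COGARCH process}
\begin{equation}\label{cog}
V^\vp_t:=\beta\int_{-\infty}^t\ee^{X^\vp_s-X^\vp_t}\,\dd s
=\beta\int_{-\infty}^t\ee^{-\eta(t-s)}\prod_{s<u\le t}(1+\vp\Delta S_u)\,\dd s,\quad t\in\RR,
\end{equation}
is therefore a.s.\ finite. It is stationary, at least $\beta/\eta$, and increasing in $\vp$, so one null set serves for all $\vp$. The product rule gives \eqref{sde}, that is,
\begin{equation}\label{mon}
\dd(\ee^{\eta t}V^\vp_t)=\ee^{\eta t}(\beta\,\dd t+\vp V^\vp_{t-}\,\dd S_t).
\end{equation}
Thus $\ee^{\eta t}V^\vp_t$ increases in $t$, and by stationarity its limit at $-\infty$ is $0$. Hence
\begin{equation}\label{cogma}
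V^\vp_t=\frac\beta\eta+\int_{(-\infty,t]}\ee^{-\eta(t-s)}\vp V^\vp_{s-}\,\dd S_s.
\end{equation}
For $\kappa,t>0$ the exponential formula for Poisson processes reads
\[
\E[\ee^{-\kappa X_t^\vp}]=\ee^{t\Psi(\kappa,\vp)},\qquad
\Psi(\kappa,\vp):=-\eta\kappa+\int_{\RR_+}\big((1+\vp y)^\kappa-1\big)\,\nu_S(\dd y)\in(-\infty,\infty].
\]
Put $\Phi_L^{(\kappa)}:=\{\vp\in\Phi_L\colon\E[(V_0^\vp)^\kappa]<\infty\}$. The next fact is standard, cf.\ \cite{KLM04}; we include a proof in Section~\ref{s61}.

\begin{lemma}\label{lemmom}
For every $\kappa>0$ we have $\Psi(\kappa,\vp_{\max})>0$, $\Phi_L^{(\kappa)}=\{\vp\ge0\colon\Psi(\kappa,\vp)<0\}$ and $\sup\Phi_L^{(\kappa)}<\vp_{\max}$.
\end{lemma}

If $\E[S_1^\kappa]<\infty$, then $\Psi(\kappa,\cdot)$ is continuous and $\Phi_L^{(\kappa)}$ is an interval $[0,\vp^{(\kappa)}_{\max})$, as in \cite{BCK}. Otherwise $\Phi_L^{(\kappa)}=\{0\}$; we disregard this trivial case in hypotheses that involve $\Phi_L^{(\kappa)}$.

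\subsection{The L\'evy basis}\label{s22}

Let $\pi$ be a probability measure on $\Phi_L$; integrals against $\pi$ are taken over $\Phi_L$. Give each jump time $s$ of $L$ a mark $\vp_s$, the marks being i.i.d.\ with law $\pi$ and independent of $L$; cf.\ \cite[Ex.~3.16 and Cor.~5.2]{BCK}. The points $(s,\vp_s,\Delta S_s)$ form a Poisson random measure $N$ with intensity $\Pi(\dd s,\dd\vp,\dd y)=\dd s\,\pi(\dd\vp)\,\nu_S(\dd y)$, and the {\sl L\'evy basis} of \cite{BCK} is
\[
\La^S(\dd s,\dd\vp)=\int_{\RR_+}y\,N(\dd s,\dd\vp,\dd y).
\]
Let $(\cF_t)_{t\in\RR}$ be the augmented filtration generated by the increments of $L$ and the marks up to time $t$. The compensation formula \cite[Thm.~II.1.8]{JS} states that
\begin{equation}\label{comp}
\E\Big[\int H\,\dd N\Big]=\E\Big[\int H\,\dd\Pi\Big]\quad\text{for every predictable }H(s,\vp,y)\ge0.
\end{equation}

\section{The supCOGARCH 3 volatility process}\label{s3}

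\subsection{Stationarity}\label{s31}

For Borel sets $I\subseteq\RR$ put
\begin{equation}\label{defA}
A(I):=\int_I\int_{\Phi_L}\vp V^\vp_{s-}\,\La^S(\dd s,\dd\vp)=\sum_{s\in I}\vp_sV^{\vp_s}_{s-}\Delta S_s\in[0,\infty].
\end{equation}
We do not assume that this random measure is locally finite. The {\sl supCOGARCH~3 volatility process} with starting value $\bar V_0$ is
\begin{equation}\label{defV}
\bar V_t=\ee^{-\eta t}\bar V_0+\frac\beta\eta(1-\ee^{-\eta t})+\int_{(0,t]}\ee^{-\eta(t-s)}\,A(\dd s),\quad t\ge0.
\end{equation}
The discounted sums over the past and over the future are
\[
B:=\int_{(-\infty,0]}\ee^{\eta s}\,A(\dd s)\qquad\text{and}\qquad F:=\int_{\RR_+}\ee^{-\eta s}\,A(\dd s).
\]

\begin{theorem}[cf.\ {\cite[Thm.~3.17]{BCK}}]\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] The process \eqref{defV} is strictly stationary for some finite random variable $\bar V_0$.
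\item[(ii)] $B<\infty$ a.s.
\item[(iii)] $F<\infty$ a.s.
\item[(iv)] $\displaystyle\int_{\RR_+}\int_{\Phi_L}\int_{\RR_+}1\wedge(y\vp V_s^\vp\ee^{-\eta s})\,\dd s\,\pi(\dd\vp)\,\nu_S(\dd y)<\infty$ a.s.
\end{enumerate}
If they hold, the only stationary distribution is the law of $\beta/\eta+B$. The $\cF_0$-measurable choice $\bar V_0=\beta/\eta+B$ gives the two-sided stationary process
\begin{equation}\label{stat}
\bar V_t=\frac\beta\eta+\int_{(-\infty,t]}\ee^{-\eta(t-s)}\,A(\dd s),\quad t\in\RR.
\end{equation}
Each of the following conditions implies (i)--(iv):
\begin{enumerate}
\item[(a)] $\pi([0,\vp_0])=1$ for some $\vp_0<\vp_{\max}$;
\item[(b)] $\pi(\Phi_L^{(\kappa)})=1$ for some $\kappa>0$.
\end{enumerate}
\end{theorem}

The statement in \cite{BCK} also says that $\beta/\eta+F$ has the stationary distribution. This fails already for an ordinary COGARCH process.

\begin{example}\label{ex}
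Let $\beta=\eta=1$, let $S$ be a standard Poisson process and let $\pi=\delta_1$. Then $\vp_{\max}=\ee-1>1$, so (a) holds. On $[0,1]$ the distribution function of $B$ is linear, while that of $F$ is strictly concave. This is verified in Section~\ref{s63}.
\end{example}

\subsection{Second-order structure and tails}\label{s32}

From now on $\bar V$ denotes the stationary process \eqref{stat}. Write $m_k:=\int y^k\,\nu_S(\dd y)$ and $a_\vp:=-\Psi(1,\vp)=\eta-\vp m_1$. The following two results are proved in Section~\ref{s64}.

\begin{proposition}[{\cite[Props.~3.11 and 3.18]{BCK}}]\label{second}
If $\pi(\Phi_L^{(1)})=1$, then $\E[\bar V_t]=\int\beta/a_\vp\,\pi(\dd\vp)$. If $\pi(\Phi_L^{(2)})=1$, then for $h\ge0$
\begin{equation}\label{acf}
\cov[\bar V_t,\bar V_{t+h}]=\iint\Big(\ee^{-a_\vp h}c(\vp,\tvp)+\ee^{-\eta h}\frac{a_\vp}\eta\big(c(\vp,\vp)-c(\vp,\tvp)\big)\Big)\,\pi(\dd\tvp)\,\pi(\dd\vp),
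\end{equation}
where
\begin{equation}\label{cross}
c(\vp,\tvp):=\cov[V_0^\vp,V_0^\tvp]=\frac{\beta^2m_2\vp\tvp}{a_\vp a_\tvp(a_\vp+a_\tvp-m_2\vp\tvp)}\ge0.
\end{equation}
The mean and the covariance \eqref{acf} are allowed to be $+\infty$.
\end{proposition}

\begin{proposition}[cf.\ {\cite[Prop.~3.19]{BCK}}]\label{tails}
Let $\bar\vp$ be the right endpoint of the support of $\pi$. Suppose that $\Psi(\bar\kappa,\bar\vp)=0$ and $\E[S_1^{\bar\kappa}\log^+S_1]<\infty$ for some $\bar\kappa>0$. Then, as $x\to\infty$, $x^\kappa\PP[\bar V_0>x]$ tends to $0$ for $\kappa<\bar\kappa$ and to $\infty$ for $\kappa>\bar\kappa$. For $\kappa=\bar\kappa$ it has a finite limit, which is positive if and only if $\pi(\{\bar\vp\})>0$.
\end{proposition}

\section{The price process}\label{s4}

The {\sl price process} is $G_t:=\int_{(0,t]}\sqrt{\bar V_{s-}}\,\dd L_s$, $t\ge0$. Its increments $\Delta^rG_t:=G_{t+r}-G_t$ are stationary in $t$. The following theorem is proved in Section~\ref{s65}.

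\begin{theorem}[{\cite[Thm.~4.3]{BCK}}]\label{price}
Let $\E[L_1]=0$, $t\ge0$ and $h\ge r>0$.
\begin{enumerate}
\item[(a)] If $\operatorname{supp}\pi\subseteq\Phi_L^{(1/2)}$, then $\E[\Delta^rG_t]=0$.
\item[(b)] If $\E[L_1^2]<\infty$ and $\operatorname{supp}\pi\subseteq\Phi_L^{(1)}$, then $\cov[\Delta^rG_t,\Delta^rG_{t+h}]=0$ and
\[
\E[(\Delta^rG_t)^2]=r\,\E[L_1^2]\,\E[\bar V_0]=r\,\E[L_1^2]\int\frac{\beta}{\eta-\vp(\E[L_1^2]-\sigma_L^2)}\,\pi(\dd\vp).
\]
\item[(c)] Let $\E[L_1^4]<\infty$, $\int z^3\,\nu_L(\dd z)=0$, $\operatorname{supp}\pi\subseteq\Phi_L^{(2)}$ and $\pi\ne\delta_0$. With $w(a):=(\ee^{-a(h-r)}-\ee^{-ah})/a$,
\begin{align*}
&\cov[(\Delta^rG_t)^2,(\Delta^rG_{t+h})^2]\\
&\qquad=\E[L_1^2]\Big(w(\eta)\,\cov[G_r^2,\bar V_r]+\int\big(w(a_\vp)-w(\eta)\big)\cov[G_r^2,V_r^\vp]\,\pi(\dd\vp)\Big)>0.
\end{align*}
\end{enumerate}
\end{theorem}

\section{Comparison and conclusions}\label{s5}

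\begin{remark}
(a) In the proof of Theorem~\ref{main}, the fact that $A$ commutes with time shifts replaces Lemmas 6.1, 6.3 and 6.4 of \cite{BCK}, and a stopping argument replaces the appeal to \cite{CK}. The passage from $B$ to $F$ rests in \cite{BCK} on a reversal of time. Stationarity of $A$ does not justify this, as Example~\ref{ex} shows, and Lemma~\ref{lemrev} closes the gap. The comparison with a single COGARCH process in cases (a) and (b) is taken from \cite{BCK}.

(b) For Proposition~\ref{second} and Theorem~\ref{price}, \cite{BCK} derive and solve integral equations for a number of mixed moments. We read these moments off the It\^o isometry. The expansion of $G^2$ and the use of $\int z^3\,\nu_L(\dd z)=0$ come from \cite{KLM04,BCK}, and moments of $G$ are controlled through its quadratic variation as in, e.g., \cite{Stelzer}.

(c) When $\pi(\{\bar\vp\})>0$, \cite{BCK} show that the lower and upper limits of $x^{\bar\kappa}\PP[\bar V_0>x]$ are positive and finite. Proposition~\ref{tails} adds that they coincide.

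(d) The arguments also apply to the supCOGARCH~2 process $\int V_t^\vp\,\pi(\dd\vp)$. Its stationarity \cite[Thm.~3.10]{BCK} follows from the same time shift, and \cite[Thm.~4.2]{BCK} is obtained by putting $D=0$ in Sections~\ref{s64} and~\ref{s65}. We do not treat the supCOGARCH~1.
\end{remark}

\section{Proofs and auxiliary results}\label{s6}

\subsection{Proof for Section \ref{s2}}\label{s61}

\begin{proof}[Proof of Lemma~\ref{lemmom}]
Since $x^\kappa-1>\kappa\log x$ for $x>1$, we have $\Psi(\kappa,\vp_{\max})>0$. By monotone convergence, $\Psi(\kappa,\cdot)>0$ on $[\vp_0,\infty)$ for some $\vp_0<\vp_{\max}$. It remains to identify $\Phi_L^{(\kappa)}$. If $\E[(V_0^\vp)^\kappa]<\infty$, take $\kappa$th moments in $V_1^\vp>\ee^{-X_1^\vp}V_0^\vp$. The two factors are independent, so $1>\ee^{\Psi(\kappa,\vp)}$. Conversely, $V_0^\vp\le\beta\ee^\eta\sum_{n\ge1}\ee^{X^\vp_{-n}}$, and the $n$th term of the sum has $\kappa$th moment $\ee^{n\Psi(\kappa,\vp)}$. If $\Psi(\kappa,\vp)<0$, the series converges in $L^\kappa$.
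\end{proof}

\subsection{Proof of the main theorem}\label{s62}

We use Birkhoff's theorem in the following form \cite[Thm.~10.6]{Kallenberg}: the averages of a nonnegative stationary sequence converge a.s.\ in $[0,\infty]$.

\begin{lemma}\label{lemrev}
Let $(\xi_n)_{n\in\ZZ}$ be a stationary sequence with values in $[0,\infty]$. If $\sum_{n\ge0}\ee^{-\eta n}\xi_n<\infty$ a.s., then $\sum_{n\ge0}\ee^{-\eta n}\xi_{-n}<\infty$ a.s.
\end{lemma}

\begin{proof}
The sequence $Y_n:=\log(1+\sum_{k\ge0}\ee^{-\eta k}\xi_{k-n})$ is finite and stationary, and $Y_n-Y_{n-1}+\eta\ge0$. By Birkhoff's theorem for these differences, $Y_n/n$ has an a.s.\ limit in $[0,\infty]$. The limit is $0$, because $Y_n/n\eqd Y_0/n$. Hence $\xi_{-n}\le\ee^{Y_n}=\ee^{o(n)}$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{cog} and \eqref{defA}, shifting the points of $N$ in time shifts $A$ by the same amount. The law of $N$ is invariant under such shifts, and so is therefore the law of $A$.

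\smallskip
(i)$\Leftrightarrow$(ii). The integral in \eqref{defV} has the law of $\int_{(-t,0]}\ee^{\eta s}A(\dd s)$, which increases to $B$ as $t\to\infty$. So for every finite $\bar V_0$ we have $\bar V_t\to\beta/\eta+B$ in distribution on the extended real line. Under (i) this forces $\bar V_0\eqd\beta/\eta+B$, which gives (ii) and the uniqueness of the stationary law. Under (ii), the process \eqref{stat} is finite and stationary by shift invariance. Splitting its integral at $0$ shows that it satisfies \eqref{defV}.

\smallskip
(ii)$\Leftrightarrow$(iii). Put $\xi_n:=A((n,n+1])$. Up to factors between $\ee^{-\eta}$ and $\ee^\eta$, $F$ equals $\sum_{n\ge0}\ee^{-\eta n}\xi_n$ and $B$ equals $\sum_{n\ge1}\ee^{-\eta n}\xi_{-n}$. Apply Lemma~\ref{lemrev} to $(\xi_n)$ and to $(\xi_{-n})$.

\smallskip
(iii)$\Leftrightarrow$(iv). Let $H(s,\vp,y):=1\wedge(y\vp V^\vp_{s-}\ee^{-\eta s})$ and define two random measures on $\RR_+$ by
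\[
Z(I):=\int\mathbf 1_I(s)H\,\dd N,\qquad Z'(I):=\int\mathbf 1_I(s)H\,\dd\Pi.
\]
Neither has an atom larger than $1$. Truncating the terms of a nonnegative series at $1$ does not affect its convergence, so (iii) says that $Z(\RR_+)<\infty$ a.s. Condition (iv) says that $Z'(\RR_+)<\infty$ a.s.

The process $s\mapsto Z((0,s))$ is adapted, increasing and left-continuous. Hence the interval $J_n:=\{s>0\colon Z((0,s))\le n\}$ is predictable and $Z(J_n)\le n+1$. By \eqref{comp},
\[
\E[Z'(J_n)]=\E[Z(J_n)]\le n+1.
\]
On $\{Z(\RR_+)<\infty\}$ we have $J_n=\RR_+$ for some $n$, so $Z'(\RR_+)<\infty$ a.s.\ on this event. Exchanging $Z$ and $Z'$ gives the converse.

\smallskip
Finally, under (a), monotonicity in $\vp$ and \eqref{cogma} give $\beta/\eta+B\le V_0^{\vp_0}<\infty$. By Lemma~\ref{lemmom}, (b) implies (a).
\end{proof}

\subsection{Proof for Example \ref{ex}}\label{s63}

Let $\dots<T_0\le0<T_1<\dots$ be the jump times of $S$, and write $V=V^1$. At each jump $V$ doubles, and between jumps $V-1$ decays at rate $1$. Thus $B=V_0-1=\ee^{T_0}(V_{T_0}-1)$. Here $\ee^{T_0}$ is uniform on $(0,1)$ and independent of $V_{T_0}\ge2$. Therefore $\PP[B\le x]=x\,\E[1/(V_{T_0}-1)]$ for $x\in[0,1]$.

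The variable $\theta:=\ee^{-T_1}$ is also uniform, and $V_{T_1-}=1+\theta B$. By induction, $V_{T_i-}=p_i+q_i\theta B$ for $i\ge1$, where $p_i\ge1$ and $q_i>0$ depend only on the gaps $T_{j+1}-T_j$, $j\ge1$. Hence
\[
F=\theta\sum_{i\ge1}\ee^{-(T_i-T_1)}V_{T_i-}=P\theta+Q\theta^2,
\]
where $P\ge1$ and $Q>0$ are finite, since $F$ is, and $(P,Q)$ is independent of $\theta$. For $x\in[0,1]$ it follows that $\PP[F\le x]=\E[u(x)]$, where $u(x)\in[0,1]$ solves $Pu+Qu^2=x$. The function $u$ is strictly concave, and so is its expectation.\qed

\subsection{Proofs for Section \ref{s32}}\label{s64}

\begin{proof}[Proof of Proposition~\ref{second}]
By \eqref{cogma} and \eqref{comp}, $\E[V_0^\vp]=(\beta+\vp m_1\E[V_0^\vp])/\eta$, so $\E[V_0^\vp]=\beta/a_\vp$ on $\Phi_L^{(1)}$. By \eqref{stat} and \eqref{comp}, $\E[\bar V_0]$ is the $\pi$-integral of the same expression.

Now let $\pi(\Phi_L^{(2)})=1$. Put $\tilde S_t:=S_t-m_1t$ and $\tilde\La(\dd s,\dd\vp):=\La^S(\dd s,\dd\vp)-m_1\,\dd s\,\pi(\dd\vp)$. For square integrable predictable $K_s(\vp)$ and $K'_s(\vp)$, the It\^o isometry reads
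\begin{equation}\label{iso}
\E\Big[\int K\,\dd\tilde\La\int K'\,\dd\tilde\La\Big]=m_2\,\E\Big[\iint K_s(\vp)K'_s(\vp)\,\pi(\dd\vp)\,\dd s\Big].
\end{equation}
Integrals against $\tilde S$ are those whose integrand does not depend on the mark.

For $\vp\in\Phi_L^{(2)}$, write \eqref{sde} as $\dd V_t^\vp=(\beta-a_\vp V_t^\vp)\,\dd t+\vp V^\vp_{t-}\,\dd\tilde S_t$. Variation of constants, with the starting time sent to $-\infty$, gives in $L^2$
\begin{equation}\label{ma}
V_t^\vp=\frac\beta{a_\vp}+\int_{(-\infty,t]}\ee^{-a_\vp(t-s)}\vp V^\vp_{s-}\,\dd\tilde S_s.
\end{equation}
By \eqref{iso},
\begin{equation}\label{lyap}
(a_\vp+a_\tvp)\,c(\vp,\tvp)=m_2\vp\tvp\,\E[V_0^\vp V_0^\tvp]=m_2\vp\tvp\Big(c(\vp,\tvp)+\frac{\beta^2}{a_\vp a_\tvp}\Big),
\end{equation}
which yields \eqref{cross}. On $\Phi_L^{(2)}$ we have $a_\vp=\eta-\vp m_1>m_2\vp^2/2$, so $a_\vp$ is bounded away from $0$ and the means are bounded.

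Suppose first that $\int c(\vp,\vp)\,\pi(\dd\vp)<\infty$, and decompose
\begin{equation}\label{dec}
\bar V_t=\int V_t^\vp\,\pi(\dd\vp)+D_t.
\end{equation}
Subtracting the $\pi$-integral of \eqref{cogma} from \eqref{stat}, we get
\begin{equation}\label{D}
D_t=\int_{(-\infty,t]}\int_{\Phi_L}\ee^{-\eta(t-s)}K_s(\vp)\,\tilde\La(\dd s,\dd\vp),\qquad
K_s(\vp):=\vp V^\vp_{s-}-\int\tvp V^\tvp_{s-}\,\pi(\dd\tvp).
\end{equation}
We could replace $\La^S$ by $\tilde\La$ here because $\int K_s\,\dd\pi=0$. For the same reason, \eqref{iso} shows that \emph{$D_t$ is orthogonal to all $L^2$-integrals against $\tilde S$}, and hence uncorrelated with every $V_s^\vp$. Moreover, by \eqref{iso}, \eqref{lyap} and symmetry,
\[
\var[D_0]=\frac{m_2}{2\eta}\int\E[K_0(\vp)^2]\,\pi(\dd\vp)=\iint\frac{a_\vp}\eta\big(c(\vp,\vp)-c(\vp,\tvp)\big)\,\pi(\dd\tvp)\,\pi(\dd\vp).
\]
For $Y\in L^2(\cF_r)$ and $s\ge r$, conditioning \eqref{ma} and \eqref{D} on $\cF_r$ gives
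\begin{equation}\label{pred}
\cov[Y,\bar V_s]=\int\ee^{-a_\vp(s-r)}\cov[Y,V_r^\vp]\,\pi(\dd\vp)+\ee^{-\eta(s-r)}\cov[Y,D_r].
\end{equation}
With $r=0$ and $Y=\bar V_0$ we obtain
\begin{equation}\label{acf2}
\cov[\bar V_0,\bar V_h]=\iint\ee^{-a_\vp h}c(\vp,\tvp)\,\pi(\dd\tvp)\,\pi(\dd\vp)+\ee^{-\eta h}\var[D_0]\ge0,
\end{equation}
which is \eqref{acf}.

If $\int c(\vp,\vp)\,\pi(\dd\vp)=\infty$, then \eqref{comp} and \eqref{lyap} give
\[
\E[\bar V_0\bar V_h]\ge\ee^{-\eta h}\,\E\Big[\sum_{s\le0}\ee^{2\eta s}A(\{s\})^2\Big]=\ee^{-\eta h}\int\frac{a_\vp}\eta c(\vp,\vp)\,\pi(\dd\vp)=\infty.
\]
Since $a_\vp\le\eta$, the right-hand side of \eqref{acf} has the same lower bound.
\end{proof}

For the tails we use the same input as \cite{BCK}, namely the tail of a single COGARCH process. It is derived in \cite[Thm.~6]{KLM06} from Goldie's theorem \cite{Goldie}: if $\kappa>0$, $\Psi(\kappa,\vp)=0$ and $\E[S_1^\kappa\log^+S_1]<\infty$, then
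\begin{equation}\label{goldie}
\lim_{x\to\infty}x^\kappa\,\PP[V_0^\vp>x]=C\quad\text{for some }C\in(0,\infty).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{tails}]
By Lemma~\ref{lemmom}, $0<\bar\vp<\vp_{\max}$, so Theorem~\ref{main}(a) applies. Write $V=V^{\bar\vp}$ and $X=X^{\bar\vp}$, and let $C$ be the constant \eqref{goldie} for $V$. If $R,Y\ge0$ have finite $\bar\kappa$th moments and $R$ is independent of $V_0$, then
\begin{equation}\label{breiman}
x^{\bar\kappa}\,\PP[RV_0+Y>x]\to C\,\E[R^{\bar\kappa}].
\end{equation}
For $Y=0$, condition on $R$ and use dominated convergence, noting that $x^{\bar\kappa}\PP[V_0>x]$ is bounded. The general case follows because $\PP[Y>\varepsilon x]=o(x^{-\bar\kappa})$ for every $\varepsilon>0$.

For $t>0$ and Borel sets $I$ put
\[
R_t(I):=\sum_{0<s\le t,\ \vp_s\in I}\ee^{-\eta(t-s)}\bar\vp\,\ee^{-X_{s-}}\Delta S_s,\qquad R_t:=R_t(\{\bar\vp\}).
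\]
These variables are independent of $\cF_0$. Their $\bar\kappa$th moments are at most $1$, since $\ee^{-\eta t}+R_t(\Phi_L)=\ee^{-X_t}$. For $0\le s\le t$, \eqref{cog} gives $V_0\le\ee^{X_s}V_s\le V_0+\beta t\ee^{\eta t}$.

Let $\vp<\bar\vp$. In \eqref{stat}, the constant and the jumps with mark at most $\vp$ contribute at most $V_t^\vp$, and the jumps up to time $0$ contribute at most $\ee^{-\eta t}V_0$, both by \eqref{cogma}. Therefore
\[
R_tV_0\le\bar V_t\le V_t^\vp+\big(\ee^{-\eta t}+R_t((\vp,\bar\vp])\big)(V_0+\beta t\ee^{\eta t}).
\]
As $\Psi(\bar\kappa,\vp)<0$, we have $V_t^\vp\in L^{\bar\kappa}$. Apply \eqref{breiman} and then let $\vp\uparrow\bar\vp$ to obtain
\[
C\,\E[R_t^{\bar\kappa}]\le\liminf_{x\to\infty}x^{\bar\kappa}\PP[\bar V_0>x]\le\limsup_{x\to\infty}x^{\bar\kappa}\PP[\bar V_0>x]\le C\,\E[(\ee^{-\eta t}+R_t)^{\bar\kappa}].
\]
Since $\E[R_t^{\bar\kappa}]\le1$, the difference of the outer terms tends to $0$ as $t\to\infty$. So the limit exists and is finite. It is positive exactly when $\pi(\{\bar\vp\})>0$, because $R_t=0$ a.s.\ if and only if $\pi(\{\bar\vp\})=0$. This settles all $\kappa\le\bar\kappa$.

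For $\kappa>\bar\kappa$, strict convexity gives $\Psi(\kappa,\bar\vp)>0$. Let $\Psi_M$ be defined like $\Psi$, with the jumps of $S$ larger than $M$ deleted. By monotone convergence, $\Psi_M(\kappa,\vp)>0$ for some $M$ and some $\vp\in(0,\bar\vp)$. The function $\Psi_M(\cdot,\vp)$ is continuous and starts from $0$ with negative slope, so it has a zero $\kappa'\in(0,\kappa)$. Deleting jumps decreases \eqref{cog}. Hence \eqref{goldie} gives $\liminf_{x\to\infty}x^{\kappa'}\PP[V_0^\vp>x]>0$. By \eqref{stat} and \eqref{mon},
\[
\bar V_1\ge\ee^{-\eta}\vp\,V_0^\vp\,\La^S((0,1]\times(\vp,\bar\vp]).
\]
The last factor is independent of $V_0^\vp$ and not a.s.\ zero. Thus $x^\kappa\PP[\bar V_1>x]\to\infty$.
\end{proof}

\subsection{Proof for Section \ref{s4}}\label{s65}

\begin{proof}[Proof of Theorem~\ref{price}]
Let $\kappa=1/2,1,2$ in cases (a), (b), (c), respectively. The support of $\pi$ is compact, so it lies in $[0,\vp_0]$ for some positive $\vp_0\in\Phi_L^{(\kappa)}$. Then $\bar V\le V^{\vp_0}$, and \eqref{mon} gives
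\[
[G,G]_t\le\int_{(0,t]}V^{\vp_0}_{s-}\,(\sigma_L^2\,\dd s+\dd S_s)\le(\sigma_L^2t+\vp_0^{-1})\,\ee^{\eta t}V_t^{\vp_0}\in L^\kappa.
\]
By the Burkholder--Davis--Gundy inequality, $\E[\sup_{s\le t}|G_s|^{2\kappa}]\le C_\kappa\E[[G,G]_t^\kappa]<\infty$. So the local martingale $G$ is a martingale, which proves (a).

For $\kappa\ge1$ the martingale $G$ is square integrable, so its increments are orthogonal. With $\ell:=\E[L_1^2]=\sigma_L^2+m_1$,
\begin{equation}\label{cond}
\E[(\Delta^rG_t)^2\mid\cF_t]=\ell\int_t^{t+r}\E[\bar V_s\mid\cF_t]\,\dd s.
\end{equation}
Together with Proposition~\ref{second} this proves (b).

In (c) we may take $t=0$. Since $G_r$ is $\cF_h$-measurable, \eqref{cond} yields
\[
\cov[G_r^2,(\Delta^rG_h)^2]=\ell\int_h^{h+r}\cov[G_r^2,\bar V_s]\,\dd s.
\]
Insert \eqref{pred} with $Y=G_r^2$ and eliminate $D_r$ by \eqref{dec}. As $\int_h^{h+r}\ee^{-a(s-r)}\,\dd s=w(a)$, this is the stated formula.

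It remains to show that $\cov[G_r^2,\bar V_s]>0$ for $s\ge r$. Integration by parts gives
\[
G_r^2=2\int_{(0,r]}G_{u-}\sqrt{\bar V_{u-}}\,\dd L_u+\int_{(0,r]}\bar V_{u-}\,\dd\tilde S_u+\ell\int_0^r\bar V_u\,\dd u.
\]
As a process in $r$, the first term is $G^2-[G,G]$, a square integrable martingale by the bounds above. Because the marks are independent of $L$, the predictable covariation of $L$ with any $L^2$-integral against $\tilde\La$ carries the factor $\int z^3\,\nu_L(\dd z)=0$. By \eqref{ma}, \eqref{dec} and \eqref{D}, the first term is therefore uncorrelated with $\bar V_s$. The third term has nonnegative covariance with $\bar V_s$ by \eqref{acf2}. The second is orthogonal to $D_s$, so by \eqref{ma} and \eqref{iso} its covariance with $\bar V_s$ is
\[
m_2\int_0^r\int\ee^{-a_\vp(s-u)}\vp\,\E[\bar V_0V_0^\vp]\,\pi(\dd\vp)\,\dd u.
\]
This is positive because $\pi\ne\delta_0$.
\end{proof}

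\end{document}
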